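# One trap suffices: a short proof of the Peterson–Zeitouni theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterson and Zeitouni proved that a transient, zero-speed random walk in an i.i.d. environment on $\mathbb Z$ is almost surely localized along one sequence of times and spread out along another. We derive both statements from a single trap. The proof uses the gambler's ruin formula, a telescoping estimate and the zero–one law. It needs no tail asymptotics, renewal theory, stable laws or central limit theorem. It also removes the non-lattice and logarithmic moment hypotheses and gives an optimal localization window.

## 1. Introduction

Let $(\omega_i)_{i\in\mathbb Z}$ be i.i.d. in $(0,1]$, with law $P$ and expectation $E$. Under the quenched law $P_\omega$, the walk $(X_t)$ starts at $0$. It jumps from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. Put $\rho_i=(1-\omega_i)/\omega_i$ and $\rho=\rho_0$. Consider two hypotheses.

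* **(A)** $E\log\rho<0$, and $E\rho^s=1$ for some $s\in(0,1)$.
* **(B)** $\log\rho$ is non-lattice, and $E[\rho^s\log\rho]<\infty$.

Under (A), the walk tends to $+\infty$ with zero speed [So]. Under (A) and (B), $X_t/t^s$ has an annealed limit law [KKS]. The main result of Peterson and Zeitouni rules out a quenched analogue.

**Theorem PZ** ([PZ, Theorems 1.2 and 1.3]). *Assume (A) and (B). For $P$-a.e. $\omega$, the following hold.*

1. *There are times $t_m\to\infty$ and sites $u_m$ such that, for every $\delta>0$,*
$$P_\omega\big(|X_{t_m}-u_m|\le\delta(\log t_m)^2\big)\to1 .$$
2. *There are a subsequence $(n_{k_m})$ of $n_k=2^{2^k}$ and times $t_m$ such that $\log t_m/\log n_{k_m}\to1/s$ and*
$$P_\omega\big(X_{t_m}/n_{k_m}\le x\big)\to\begin{cases}0,&x\le0,\\ 1/2,&0<x<\infty.\end{cases}$$

### Previous work

The proof in [PZ] cuts the environment at ladder points. It derives tail asymptotics for the quenched means and variances of the crossing times, using theorems of Kesten and Iglehart. It then proves a stable limit theorem for the dependent means. For part 2, it finds stretches with many comparable traps and proves a quenched central limit theorem there. The value $1/2$ comes from the symmetry of the Gaussian law.

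Later work describes the quenched law in much more detail.

* Enriquez, Sabot and Zindy [ESZ2] localize the walk, in probability, within $\eta\log t$ of the bottom of the last deep valley visited, for any $\eta>0$. They remark, without proof, that any diverging window would do.
* Peterson and Samorodnitsky [PS1, PS2], Dolgopyat and Goldsheid [DG], and Enriquez, Sabot, Tournier and Zindy [ESTZ] prove weak quenched limit theorems. They show that the traps form an asymptotically Poisson process and have asymptotically exponential crossing times. In [DG] this gives a second proof that hitting times have no almost sure quenched limit.

All these arguments assume (B) and rest on sharp tail asymptotics.

### What is new

**Theorem 1.** *Assume only (A), and let $0<\varepsilon<1$. There is a constant $R=R(\varepsilon,P)$ with the following property. Let $\mathcal N$ be any deterministic infinite set of positive integers. For $P$-a.e. $\omega$ and infinitely many $n\in\mathcal N$, there is a site $b\in[0,\varepsilon n]$ such that, for every $p\in[0,1]$, some time $t\in[n^{1/s-\varepsilon},n^{1/s+\varepsilon}]$ satisfies*
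$$P_\omega(|X_t-b|\le R)\ge p-\varepsilon,\qquad P_\omega(X_t>n/\varepsilon)\ge1-p-\varepsilon .$$

**Theorem 1 implies Theorem PZ, without (B).** Apply it with $\mathcal N=\{2^{2^k}:k\ge1\}$ and $\varepsilon=1/m$, for each $m\ge2$. Choose admissible values $n=n_{k_m}$ increasing so fast that $R(1/m,P)\le m^{-1}\log n_{k_m}$. Let $u_m$ be the corresponding sites $b$.

The choice $p=1$ gives times $t_m\ge n_{k_m}^{1/2}$ with $P_\omega(|X_{t_m}-u_m|\le\log t_m)\ge1-1/m$. This proves part 1.

The choice $p=1/2$ gives times with $\log t_m/\log n_{k_m}\to1/s$ and
$$P_\omega\big(X_{t_m}\le 2n_{k_m}/m\big)\ge\tfrac12-\tfrac1m,\qquad P_\omega\big(X_{t_m}>m\,n_{k_m}\big)\ge\tfrac12-\tfrac1m .$$
This proves part 2 for $x>0$. The case $x\le0$ holds because $X_t\to+\infty$. ∎

The same deduction allows any $p\in[0,1]$ in place of $1/2$, and any increasing integer sequence in place of $2^{2^k}$. By taking $n_{k_m}$ larger, it allows any window $\varphi(t)\to\infty$ in place of $\delta(\log t)^2$. A bounded window is impossible in general. Indeed, if all $\omega_i\in[a,1-a]$ with $a>0$, then at each time $t\ge\ell$ the walk is outside any given interval of integer length $\ell\ge1$ with probability at least $a^\ell$.

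**Plan of the proof.** Section 3 finds a bounded interval near the origin, on the scale $n$, that carries almost all the expected occupation time of $(-\infty,n/\varepsilon]$. Section 4 observes that the probability of having left this trap for good moves slowly from $0$ to $1$, and picks a time when it is close to $1-p$.

The use of occupation times follows Gantert and Shi [GS] and [DG]. That a dominant trap causes localization is the idea behind part 1 in [PZ].

The proof is complete at the end of Section 4. The stable limit theorem [PZ, Theorem 1.1], on which the original proof was built, is not used. For completeness, an independent appendix gives a short proof of it too.

## 2. Standard formulas

By (A), $\rho$ is not constant. Jensen's inequality therefore gives
$$E\rho^\gamma<1\quad(0<\gamma<s),\qquad E\rho^\gamma\in(1,\infty]\quad(\gamma>s).$$
Write $\Pi_{i,j}=\rho_i\cdots\rho_j$, with empty products equal to $1$, and set
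$$z_j=\sum_{l\ge j}\Pi_{j+1,l}=1+\rho_{j+1}+\rho_{j+1}\rho_{j+2}+\cdots,\qquad W_a=\sum_{j<a}\Pi_{j+1,a}.$$
For $0<\gamma<s$, subadditivity of $x\mapsto x^\gamma$ bounds both $Ez_j^\gamma$ and $EW_a^\gamma$ by $\sum_{l\ge0}(E\rho^\gamma)^l<\infty$. The variable $z_j$ is measurable for $\mathcal F_j=\sigma(\rho_i:i>j)$, and
$$z_{j-1}=1+\rho_jz_j,\qquad\text{with }\rho_j\text{ independent of }\mathcal F_j. \tag{1}$$
The sequence $(z_j)$ is stationary and ergodic. By the ergodic theorem, almost surely, for all $\gamma\in(0,s)$,
$$\sum_{0\le j<k}z_j\le\Big(\sum_{0\le j<k}z_j^\gamma\Big)^{1/\gamma}=O(k^{1/\gamma}),\qquad \sum_{k\le j<2k}\frac1{z_j}\to\infty . \tag{2}$$

The gambler's ruin formula [Ze, (2.1.4)] says that the walk started at $j+1$ never visits $j$ with probability $1/z_j$. Since $X_t\to+\infty$, the probability of ever being at $b$, starting from $y$, is
$$h_b(y)=\prod_{b\le j<y}(1-1/z_j), \tag{3}$$
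which equals $1$ for $y\le b$. Also, a visit to $y$ is the last one with probability $\omega_y/z_y$. Hence the expected total time spent at $y$ is
$$G(y):=\sum_{t\ge0}P_\omega(X_t=y)=h_y(0)\,z_y/\omega_y=h_y(0)(1+\rho_y)z_y .$$
By (1), $1-1/z_j=\rho_{j+1}z_{j+1}/z_j$, so $h_y(0)=\Pi_{y+1,0}\,z_0/z_y$ for $y<0$. Therefore
$$G(y)\le z_y+z_{y-1}\quad(y\ge0),\qquad \sum_{y<0}G(y)\le2z_0W_0<\infty . \tag{4}$$

## 3. Finding a dominant trap

Read the sequence $(z_j)$ from right to left. The key estimate, with $\gamma=1$, says that the terms preceding the first one of size at least $x$ add up to only $O(x)$.

**Lemma 2.** *For every $\gamma>s$ there is $C_\gamma\in(0,\infty)$ such that, for all $k\in\mathbb Z$ and $x>0$,*
$$E\sum_{\sigma<j<k}z_j^\gamma\le C_\gamma x^\gamma,\qquad\text{where }\ \sigma=\sigma(k,x)=\sup\{j<k:z_j\ge x\}.$$

*Proof.* Choose $K\ge1$ so large that $\theta:=E(\rho\wedge K)^\gamma-1>0$, and put $Y_j=(z_j\wedge Kx)^\gamma$. For $j<k$, the event $\{\sigma<j\}$ lies in $\mathcal F_j$. On this event $z_j<x$, so $Y_j=z_j^\gamma$ and, by (1), $Y_{j-1}\ge(\rho_j\wedge K)^\gamma z_j^\gamma$. Thus
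$$\theta\,E[z_j^\gamma;\ \sigma<j]\le E[Y_{j-1}-Y_j;\ \sigma<j].$$
Sum over $k-l\le j<k$. The right side telescopes inside the expectation, and is at most $(Kx)^\gamma$. Let $l\to\infty$. ∎

An analogous bound, for the time needed to reach the first deep valley under (A) and (B), appears in [ESZ1]. Martingale methods for exit times of affine recursions such as (1) are used in [RRS].

**Proposition 3.** *Fix an integer $L\ge2$ and numbers $\eta>0$ and $\alpha\in(0,1/s)$. There is an integer $r\ge1$ such that the following holds for every infinite set $\mathcal K$ of positive integers. Almost surely, for infinitely many $k\in\mathcal K$, there is a site $b\in[0,k)$ with*
$$z_j\ge k^\alpha\quad\text{for }b\le j\le b+r, \tag{5}$$
$$\sum_{0\le j<Lk,\ |j-b|>r}z_j\le3\eta\,z_b . \tag{6}$$

*Proof.* Let $k$ be large. For the block $[a-k,a)$, define
$$S_a=\sum_{a-k\le j\le l<a}\Pi_{j+1,l}.$$
This depends only on the $\rho_i$ with $a-k<i<a$, and its law does not depend on $a$. Splitting the series for $z_j$ at $l=a$ gives, for every subset $D$ of the block,
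$$\sum_{j\in D}z_j\le S_a+z_a\sum_{j\in D}\Pi_{j+1,a}, \tag{7}$$
with equality for the whole block. In particular,
$$S_a\le\sum_{a-k\le j<a}z_j\le S_a+z_aW_a . \tag{8}$$

**Step 1: the scale.** Let $M=M(k)$ be a median of $S_a$, so that $P(S_a\le M)\ge\frac12$ and $P(S_a\ge M)\ge\frac12$. Since $S_a\ge k$, we have $M\ge k$. Hence $P(z_aW_a\ge M)$, which does not depend on $a$, tends to $0$ as $k\to\infty$.

By (8), with probability at least $1/4$ we have $\sum_{0\le j<k}z_j<2M$, and then $\sigma(k,2M)<0$. Since $z_j\ge1$, Lemma 2 gives $k/4\le C_\gamma(2M)^\gamma$. Taking $\gamma\in(s,1/\alpha)$, we obtain
$$M/k^\alpha\to\infty . \tag{9}$$

**Step 2: a site comparable to everything on its right.** Put $\beta=2^{-L-2}/C_1$ and $\sigma=\sigma(k,\beta M)$. By independence, the event
$$\{S_k\ge M\}\cap\{S_{ik}\le M\text{ for }2\le i\le L\}$$
has probability at least $2^{-L}$. Remove from it:

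* the event $\{\sum_{\sigma<j<k}z_j\ge M\}$, which has probability at most $2^{-L-2}$ by Lemma 2 and Markov's inequality;
* the events $\{z_{ik}W_{ik}\ge M\}$ for $2\le i\le L$, which have total probability $o(1)$.

On what remains, $\sigma\ge0$, since otherwise $\sum_{\sigma<j<k}z_j\ge S_k\ge M$. Moreover, (8) gives $\sum_{\sigma<j<Lk}z_j\le M+2(L-1)M$. So the disjoint events
$$A_c=\Big\{\sigma=c,\ \sum_{c<j<Lk}z_j\le(2L-1)M\Big\}\in\mathcal F_c,\qquad0\le c<k,$$
have total probability at least $2^{-L-1}$.

**Step 3: deepening the trap at bounded cost.** Since $E\rho>1$, there is $\Lambda>1$ with $q:=P(\rho\ge\Lambda)>0$. Choose $r$, independent of $k$, such that
$$\beta\Lambda^r\ge2L/\eta,\qquad P\Big(\sum_{j<-r}\Pi_{j+1,0}\le\eta\Big)\ge\frac34 .$$
The second condition can be met because $W_0<\infty$. Given $c\in[0,k)$, put $b=c-r$ and
$$A_c'=\{\rho_i\ge\Lambda\text{ for }b<i\le c\},\qquad A_c''=\Big\{S_b\le M,\ \sum_{j<b-r}\Pi_{j+1,b}\le\eta\Big\}.$$
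The events $A_c$, $A_c'$, $A_c''$ depend on the $\rho_i$ with $i>c$, with $b<i\le c$, and with $i\le b$, respectively. They are therefore independent, and
$$P\Big(\bigcup_{0\le c<k}A_c\cap A_c'\cap A_c''\Big)\ge2^{-L-1}\cdot q^r\cdot\frac14 . \tag{10}$$

On $A_c\cap A_c'\cap A_c''$, the recursion (1) gives $z_j\ge\Lambda^{c-j}\beta M$ for $b\le j\le c$. So (5) holds by (9), and $\eta z_b\ge2LM$. Apply (7) with $a=b$ and the possibly empty set $D=[0,b-r)$. Together with the bound in $A_c$, this yields
$$\sum_{0\le j<Lk,\ |j-b|>r}z_j\le(M+\eta z_b)+(2L-1)M\le2\eta z_b . \tag{11}$$

**Step 4: the zero–one law.** Let $\Delta_k$ be the minimum of
$$\frac1{z_b}\sum_{0\le j<Lk,\ |j-b|>r}z_j$$
over the sites $b\in[-r,k)$ satisfying (5), with $\min\emptyset=\infty$. Let $\Delta=\liminf_{k\in\mathcal K}\Delta_k$. By (10) and (11),
$$P(\Delta\le2\eta)\ge\limsup_{k\in\mathcal K}P(\Delta_k\le2\eta)>0 .$$
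Fix $a\ge0$. Almost surely, for large $k$, none of the finitely many sites $b\in[-r,a)$ satisfies (5). Also, the terms with $j<a$ contribute only $O(k^{-\alpha})$ to each ratio. Thus $\Delta$ agrees almost surely with an $\mathcal F_a$-measurable variable, for every $a$.

By Kolmogorov's zero–one law, $\Delta\le2\eta$ almost surely. Hence (5) and (6) hold for infinitely many $k\in\mathcal K$. As just noted, $b\ge0$ once $k$ is large. ∎

## 4. Proof of Theorem 1

Put $\delta=\varepsilon/8$. Apply Proposition 3 with
$$\eta=\delta^2/7,\qquad L=\lceil2/\varepsilon^2\rceil,\qquad\alpha=1/s-\varepsilon/2,\qquad\mathcal K=\{\lfloor\varepsilon n\rfloor:n\in\mathcal N\}\setminus\{0\},$$
and set $R=r+1$. Fix an environment for which the proposition and the statements of Section 2 hold. Take a large $n\in\mathcal N$ such that $k=\lfloor\varepsilon n\rfloor$ admits a site $b\in[0,k)$ satisfying (5) and (6). Then $Lk>n/\varepsilon$ and $1/z_b\le\delta$.

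Partition $\mathbb Z$ into the trap, the far region and the rest:
$$I=[b-r,\,b+r+1],\qquad J=[Lk,\infty),\qquad B=\mathbb Z\setminus(I\cup J).$$

**The walk spends little time in $B$.** If $y\in B$, then both $y$ and $y-1$ are at distance more than $r$ from $b$. By (4), (5) and (6),
$$\sum_{t\ge0}P_\omega(X_t\in B)\le6\eta z_b+z_{-1}+2z_0W_0\le\delta^2z_b . \tag{12}$$

**The walk leaves the trap slowly.** Let
$$H(t)=E_\omega h_b(X_t)=P_\omega(X_u=b\text{ for some }u\ge t).$$
Then $H(0)=1$ and $H(t)\to0$. The difference $H(t)-H(t+1)$ is the probability that the last visit to $b$ occurs at time $t$. Hence
$$0\le H(t)-H(t+1)=P_\omega(X_t=b)\,\omega_b/z_b\le1/z_b . \tag{13}$$
By (3), (5) and (2),
$$h_b\ge1-(r+1)k^{-\alpha}\ge1-\delta\ \text{ on }I,\qquad h_b\le\exp\Big(-\sum_{k\le j<2k}\frac1{z_j}\Big)\le\delta\ \text{ on }J .$$
Consequently, for every $t$,
$$|H(t)-P_\omega(X_t\in I)|\le\delta+P_\omega(X_t\in B). \tag{14}$$

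**Choice of the time.** Given $p\in[0,1]$, choose $p'\in[4\delta,1-\delta]$ with $|p'-p|\le4\delta$. Let $t_0$ be the first time at which $H\le p'$. By (13), we have $t_0\ge\delta z_b$ and
$$p'-2\delta\le H(t)\le p'\qquad\text{for }t_0\le t\le t_0+\delta z_b .$$
This range contains more than $\delta z_b$ integers. By (12), one of them satisfies $P_\omega(X_t\in B)\le\delta$. Fix this $t$. Then (14) gives
$$p'-4\delta\le P_\omega(X_t\in I)\le p'+2\delta,\qquad\text{and so}\qquad P_\omega(X_t\in J)\ge1-p'-3\delta .$$
Since $|p'-p|\le4\delta$ and $8\delta=\varepsilon$, both probability bounds of the theorem follow.

**Size of the time.** For large $n$, we have $t\ge\delta z_b\ge\delta k^\alpha\ge n^{1/s-\varepsilon}$. For the upper bound, note that every $u\le t$ satisfies
$$P_\omega(X_u\notin J)\ge H(u)-\delta\ge p'-3\delta\ge\delta .$$
Summing over $u\le t$ and using (4) and (2), we get
$$\delta t\le\sum_{y<Lk}G(y)=O(n^{1/\gamma})\qquad\text{for every }\gamma\in(0,s).$$
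Hence $t\le n^{1/s+\varepsilon}$ for large $n$. No requirement on the size of $n$ depended on $p$. This proves Theorem 1, and with it Theorem PZ. ∎

## Appendix. The auxiliary stable limit theorem

Nothing above depends on this appendix. Let $T_n$ be the hitting time of $n$. Define the ladder points and the conditioned law by
$$\nu_0=0,\qquad \nu_i=\inf\{j>\nu_{i-1}:\Pi_{\nu_{i-1},j-1}<1\},\qquad Q=P(\,\cdot\mid\Pi_{-j,-1}<1\text{ for all }j\ge1).$$

**Theorem** ([PZ, Theorem 1.1]). *Assume (A) and (B). Under $Q$, $n^{-1/s}E_\omega T_{\nu_n}$ converges in law to a positive strictly $s$-stable variable.*

As in [PZ], we use Kesten's theorem ([Ke, Theorem 5]; see also [Go]): under (A) and (B), $x^sP(z_0>x)$ has a limit in $(0,\infty)$ as $x\to\infty$. It implies that
$$\psi(\lambda):=1-Ee^{-\lambda z_0}\sim c\lambda^s\qquad(\lambda\downarrow0)$$
for some $c>0$. Stable limits for sums of affine recursions are known [GL, BJMW]. The differencing below is in the spirit of [BJMW].

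*Proof.* Set
$$\Sigma_n=\sum_{0\le j\le l<n}\Pi_{j+1,l},\qquad V_n=\sum_{0\le j<n}\Pi_{j+1,n}\le W_n,\qquad U_n=\sum_{0\le j<n}z_j=\Sigma_n+z_nV_n ,$$
and let $f_n=Ee^{-\lambda U_n}$. We have $U_{n+1}=\Sigma_n+z_n(V_n+1)$, and $z_n$ is independent of $(\Sigma_n,V_n)$. Therefore
$$f_n-f_{n+1}=\psi(\lambda)\,E\big[e^{-\lambda\Sigma_n}g_\lambda(V_n)\big],\qquad g_\lambda(v)=\frac{\psi(\lambda(v+1))-\psi(\lambda v)}{\psi(\lambda)} .$$
Since $\psi$ is increasing and subadditive, $0\le g_\lambda\le1$. As $\lambda\downarrow0$, $g_\lambda$ converges locally uniformly to the positive decreasing function $g(v)=(v+1)^s-v^s$. Put $\kappa=Eg(W_0)\in(0,1]$. We claim that
$$e_n(\lambda):=E\big[e^{-\lambda\Sigma_n}g_\lambda(V_n)\big]-\kappa f_n\to0\qquad\text{as }n\to\infty\text{ and }\lambda\downarrow0\text{ jointly}. \tag{15}$$

Fix $l$ and let $n\ge l$. Then
$$0\le\Sigma_n-\Sigma_{n-l}\le U_n-\Sigma_{n-l}\le z_{n-l}W_{n-l}+\sum_{n-l\le j<n}z_j .$$
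The law of the right side does not depend on $n$, and $(V_n)$ is tight. So, as $\lambda\downarrow0$, uniformly in $n\ge l$,
$$e_n(\lambda)=E\big[e^{-\lambda\Sigma_{n-l}}(g(V_n)-\kappa)\big]+o(1).$$
The variable $V'=\sum_{n-l\le j<n}\Pi_{j+1,n}$ is independent of $\Sigma_{n-l}$, and $V'\le V_n\le W_n$. The last expectation is therefore at most $2E[g(V')-g(W_n)]$ in absolute value. This bound does not depend on $n$ and tends to $0$ as $l\to\infty$. This proves (15).

Now fix $u>0$ and take $\lambda=un^{-1/s}$, so that $n\psi(\lambda)\to cu^s$. We have $f_0=1$, $|e_j(\lambda)|\le1$ and $f_{j+1}=(1-\kappa\psi(\lambda))f_j-\psi(\lambda)e_j(\lambda)$. By (15),
$$\big|f_n-(1-\kappa\psi(\lambda))^n\big|\le\psi(\lambda)\sum_{0\le j<n}|e_j(\lambda)|\to0 .$$
Thus $n^{-1/s}U_n$ converges in law to the stable variable $Z$ with $Ee^{-uZ}=e^{-\kappa cu^s}$. So does $n^{-1/s}\Sigma_n$, because $0\le U_n-\Sigma_n\le z_nW_n$.

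The increments of $(\nu_n)$ are i.i.d. Their mean $\bar\nu$ is finite, since $P(\nu_1>j)\le P(\Pi_{0,j-1}\ge1)\le(E\rho^{s/2})^j$. The law of large numbers and the monotonicity of $\Sigma_n$ give $n^{-1/s}\Sigma_{\nu_n}\Rightarrow\bar\nu^{1/s}Z$. These statements involve only $(\rho_i)_{i\ge0}$, so they also hold under $Q$.

Finally, the classical formula $E_\omega(T_{j+1}-T_j)=1+2W_j$ [So, Ze] gives
$$E_\omega T_n=2\Sigma_n-n+2W_0\sum_{0\le l<n}\Pi_{1,l}.$$
The last term is at most $2W_0z_0$, which is finite $Q$-almost surely, and $\nu_n=o(n^{1/s})$. Hence $n^{-1/s}E_\omega T_{\nu_n}\Rightarrow2\bar\nu^{1/s}Z$ under $Q$. ∎
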